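\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\def\rr{\mathbb{R}}
\def\ml{\mathcal{L}}
\def\eps{\varepsilon}
\def\cq{\mathcal{Q}}
\def\one{\mathbf{1}}

\title[Stable nonlocal diffusion with multidirectional convection]{Large-time behaviour for stable nonlocal diffusion with multidirectional convection and sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a nonlocal heat equation, driven by a symmetric stable operator that may be anisotropic, with a convection term made of different odd powers in different directions. The initial datum is any integrable function. When convection acts in one direction, we prove convergence to the fundamental solution of a limit equation for every positive exponent and every mass. This removes the lower bound on the exponent and the sign condition from a theorem of Endal, Ignat and Quir\'os. In the diffusion regime the convergence is uniform, even if the equation admits shocks.

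When convection acts in several directions, we find the optimal range of exponents for self-similar decay and the exact decay rate in that range. We prove convergence to a unique profile whenever diffusion survives in at least one direction, however many directions become convective. The key step is an ordering principle for solutions whose $L^1$ distance is constant in time. If convection dominates in all the $N\ge2$ directions, uniqueness of the profile remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is about the behaviour as $t\to\infty$ of solutions to
\begin{equation}\label{eq:main0}
\partial_tu+\ml u+\nabla\cdot F(u)=0\quad\text{in }Q:=(0,\infty)\times\rr^N,\qquad u(0)=u_0\in L^1(\rr^N).
\end{equation}
Here $\ml$ is a symmetric $\alpha$-stable operator, $\alpha\in(0,2)$, and
\[
F(u)=\sum_{j=1}^r\mathbf a_jf_j(u),\qquad f_j(u)=|u|^{q_j-1}u,\qquad 0<q_1<\dots<q_r,\quad q_j\ne1,
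\]
with $r\geq 1$ linearly independent vectors $\mathbf a_j\in\rr^N$. Endal, Ignat and Quir\'os \cite{EIQ} found the asymptotic profile when $r=1$, $q_1>1-\frac1N$ and $u_0$ is nonnegative and bounded. We remove the restrictions on the exponent and on the datum, and we treat $r>1$.

\subsection{On the operator $\ml$}
As in \cite{EIQ}, we take
\[
\ml\phi(x)=\int_{\rr^N}\Big(\phi(x)-\frac{\phi(x+y)+\phi(x-y)}2\Big)\,{\rm d}\nu(y),
\]
where, in polar coordinates $y=s\theta$,
\begin{equation}\label{Anu}\tag{$\mathrm A_\nu$}
{\rm d}\nu=\frac{{\rm d}s}{s^{1+\alpha}}\,{\rm d}\mu(\theta),\qquad \mu(\mathbb S^{N-1})<\infty,\qquad \inf_{|\eta|=1}\int_{\mathbb S^{N-1}}|\eta\cdot\theta|^\alpha\,{\rm d}\mu(\theta)>0.
\end{equation}
The nonnegative measure $\mu$ may be singular, and we may take it to be even. The symbol of $\ml$ satisfies $m(\eta)\eqsim|\eta|^\alpha$.

\subsection{Assumptions on the convection nonlinearity}
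Invertible linear changes of variables preserve \eqref{Anu}. Hence we can take $\mathbf a_j$ to be the $j$-th coordinate vector, and \eqref{eq:main0} becomes
\begin{equation}\label{P}\tag{P}
\partial_tu+\ml u+\sum_{j=1}^r\partial_{x_j}f_j(u)=0\quad\text{in }Q,\qquad u(0)=u_0.
\end{equation}
Our only further hypothesis is
\begin{equation}\label{Aq}\tag{$\mathrm A_q$}
\sigma:=\sum_{j=1}^r(1-q_j)_+<1.
\end{equation}
It holds automatically if at most one exponent is less than $1$, and in particular if $r=1$. Proposition~\ref{prop:sharp} shows that it cannot be weakened.

\subsection{On the concept of solution}
Rescaled solutions and their limits solve equations of the form
\begin{equation}\label{E}\tag{$\mathrm E_{c,d}$}
\partial_tu+\ml_du+\nabla\cdot G(u)=0,\qquad G=(c_1f_1,\dots,c_rf_r,0,\dots,0),
\end{equation}
where $c,d\in[0,1]^N$ and $c_j=0$ for $j>r$. The operator $\ml_d$ is defined like $\ml$, with $x\pm y$ replaced by $x\pm Dy$, $D=\operatorname{diag}(d)$. Its symbol is $m(D\eta)$. We write $\ml_d=\ml_d^{\le\rho}+\ml_d^{>\rho}$, splitting the integral at $|y|=\rho$.

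\begin{definition}[Entropy solution]\label{def:entropy}
Let $\mathcal T$ be an open interval. A function $u$ is an \emph{entropy solution} of \eqref{E} in $\mathcal T\times\rr^N$ if:
\begin{enumerate}[(a)]
\item (Regularity) $u\in C(\mathcal T;L^1(\rr^N))\cap L^\infty_{\rm loc}(\mathcal T;L^\infty(\rr^N))$.
\item (Entropy inequality) For all $k\in\rr$ and $\rho>0$, in the sense of distributions,
\[
\partial_t|u-k|+\nabla\cdot\big(\sgn(u-k)(G(u)-G(k))\big)+\ml_d^{\le\rho}|u-k|+\sgn(u-k)\ml_d^{>\rho}u\le0.
\]
\end{enumerate}
For problem \eqref{P} we also require that $u(t)\to u_0$ in $L^1(\rr^N)$ as $t\to0^+$.
\end{definition}

For the data and fluxes of \cite{EIQ}, these are the solutions considered there.

\subsection{Main results}
The decay exponent $\gamma>0$ and the spreading exponents $\beta_j$ are defined by
\begin{equation}\label{eq:exponents}
\gamma=\sum_{j=1}^N\beta_j,\qquad
\beta_j=\begin{cases}\max\{\frac1\alpha,\,1-(q_j-1)\gamma\},&j\le r,\\ \frac1\alpha,&j>r.\end{cases}
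\end{equation}
As a function of $\gamma$, the sum is positive at $0$ and has slope at most $\sigma<1$. Hence there is exactly one solution.

Let $n\in\{0,\dots,r\}$ be the number of indices with $\beta_j>1/\alpha$. These indices are $1,\dots,n$, and they label the directions in which convection dominates. Put $d_j^*=0$ for $j\le n$ and $d^*_j=1$ for $j>n$. Put $c_j^*=1$ if $j\le r$ and $\beta_j=1-(q_j-1)\gamma$, and $c_j^*=0$ otherwise. Thus $c^*_j=1$ for $j\le n$, and possibly for one more, critical, index $j=n+1$. The limit equation is
\begin{equation}\label{eq:limit}
\partial_tU+\ml'U+\sum_{j=1}^rc_j^*\,\partial_{x_j}f_j(U)=0,\qquad \ml':=\ml_{d^*}.
\end{equation}
The operator $\ml'$ acts only on $x_{n+1},\dots,x_N$.

A \emph{fundamental solution with mass $M\in\rr$} is an entropy solution $U$ of \eqref{eq:limit} in $Q$ such that
\[
\sup_{t>0}\|U(t)\|_1<\infty,\qquad\int U(t)=M,\qquad\lim_{t\to0^+}\int_{|x|>R}|U(t)|=0\quad\text{for all }R>0.
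\]
No sign is assumed.

\begin{theorem}[Large-time behaviour]\label{thm:main}
Assume \eqref{Anu} and \eqref{Aq}. Let $u_0\in L^1(\rr^N)$ and $M=\int u_0$. The entropy solution $u$ of \eqref{P} has mass $M$ at all times, and the following holds as $t\to\infty$.
\begin{enumerate}[{\rm(a)}]
\item {\rm(Decay)} We have $\|u(t)\|_1\to|M|$. For every $p\in[1,\infty]$,
\[
\|u(t)\|_p\eqsim t^{-\gamma(1-\frac1p)}\ \text{ if }M\ne0,\qquad \|u(t)\|_p=o\big(t^{-\gamma(1-\frac1p)}\big)\ \text{ if }M=0.
\]
\item {\rm(Profile)} Suppose that $n<N$ or $N=1$, and let $U_M$ be the unique fundamental solution with mass $M$. Then, for every $p\in[1,\infty)$,
\begin{equation}\label{eq:conv}
t^{\gamma(1-\frac1p)}\|u(t)-U_M(t)\|_p\to0.
\end{equation}
\item {\rm(Uniform convergence)} In {\rm(b)}, if $U_M$ is continuous in $Q$, then \eqref{eq:conv} holds also for $p=\infty$. This is the case whenever $c^*=0$.
\end{enumerate}
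\end{theorem}

The hypothesis in (b) holds whenever $r<N$. It fails only if $r=N\ge2$ and
\begin{equation}\label{eq:open}
N(q_N-1)<\Big(1-\frac1\alpha\Big)\Big(1+\sum_{j=1}^N(q_j-1)\Big).
\end{equation}
In particular it always holds for convection in one direction.

\begin{corollary}[One direction of convection]\label{cor:one}
Assume \eqref{Anu}, $r=1$ and $q=q_1\in(0,\infty)\setminus\{1\}$. Let $q_*=1+\frac{\alpha-1}N$. Then \eqref{eq:conv} holds for every $u_0\in L^1(\rr^N)$ and $p\in[1,\infty)$, with $\gamma=\max\{\frac N\alpha,\frac1q(1+\frac{N-1}\alpha)\}$ and with the limit equation
\begin{align*}
\partial_tU+\ml U&=0&&\text{if }q>q_*,\\
\partial_tU+\ml U+\partial_{x_1}f_1(U)&=0&&\text{if }q=q_*,\\
\partial_tU+\ml'U+\partial_{x_1}f_1(U)&=0&&\text{if }q<q_*.
\end{align*}
If $q>q_*$, it holds also for $p=\infty$.
\end{corollary}

This contains \cite[Theorem 1.3]{EIQ}. It adds the range $0<q\le1-\frac1N$, sign-changing data of any mass, and the endpoint $p=\infty$ in the diffusion regime. The last point includes $\alpha<1$, where shocks can form.

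For an example in which two directions become convective, take $N=3$, $\alpha=\frac32$, $r=2$ and $(q_1,q_2)=(\frac12,\frac34)$. Then $n=2$, $\gamma=\frac{32}3$, and the limit equation diffuses only in $x_3$.

Theorem~\ref{thm:main} rests on the following result.

\begin{theorem}[Fundamental solutions]\label{thm:fund}
Assume \eqref{Anu} and \eqref{Aq}, and let $M\in\rr$.
\begin{enumerate}[{\rm(a)}]
\item There is a fundamental solution with mass $M$. Every such solution satisfies $\|U(t)\|_1=|M|$ for all $t>0$, so it does not change sign.
\item If $n<N$ or $N=1$, there is only one, and it is self-similar:
\[
U_M(t,x)=t^{-\gamma}U_M(1,t^{-\beta_1}x_1,\dots,t^{-\beta_N}x_N).
\]
\end{enumerate}
\end{theorem}

Outside the range \eqref{Aq} the decay is faster than any power of $t$.

\begin{proposition}[Optimality of the range]\label{prop:sharp}
Assume \eqref{Anu} and $\sigma\ge1$. Let $u\in L^\infty(Q)\cap L^\infty((0,\infty);L^1(\rr^N))$ satisfy the entropy inequality for the equation in \eqref{P}. Then $\|u(t)\|_\infty\le Ce^{-t/C}$ for some $C>0$ and a.e.\ $t>0$. If $\sigma>1$, then $u$ vanishes after a finite time.
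\end{proposition}

We follow the rescaling method of Kamin and V\'azquez \cite{KV}, as does \cite{EIQ}. Two tools of that paper are not available here. Its Ole\u{\i}nik-type estimates need a sign, and its uniqueness proof compares primitives along the single direction of convection. Section~\ref{sec:estimates} replaces the first tool by a local De Giorgi estimate that is uniform over the rescaled equations.

Section~\ref{sec:uniq} replaces the second tool by an ordering principle: two fundamental solutions $U,V$ at constant $L^1$ distance are ordered. The idea is as follows. The support of $(U-V)_+$ is invariant under the jumps of $\ml'$, so it reaches the region where $U$ and $V$ are small. There each flux is negligible compared with those of lower exponent, and the support can be followed along one coordinate at a time. The same is true of $(V-U)_+$. If both functions were nontrivial, they would be positive on a common open set.

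\subsection{Precedents}
Before \cite{EIQ}, the fractional Laplacian was studied in \cite{BKW}, for the critical exponent, and in \cite{IS}, for $N=1$ and $1<q<\alpha$.

For $\ml=-\Delta$ and $r=1$, the case $q>1$ is treated in \cite{EZ,EVZ1,EVZ2} and, with sign changes, in \cite{Carpio}. Nonnegative solutions with $q<1$ are treated in \cite{Lau} for $N=1$ and in \cite{EIQ2} for $q>1-\frac1N$. Both \cite{EIQ} and \cite{EIQ2} tie this lower bound to conservation of mass, and \cite{EIQ2} lists the asymptotics of sign-changing solutions with fast convection as an open problem. The recent paper \cite{DIQ} deals with nonintegrable data in the local one-dimensional problem.

Multidirectional convection is one of the questions raised in \cite{EIQ}. As explained there, the existing results \cite{EZ2,EFL} concern local diffusion and limits that keep a single direction of convection.

Several of our tools are borrowed. Anisotropic cut-off functions and conditions like \eqref{Aq} come from the uniqueness theory for continuous fluxes \cite{KP,BK}. The kinetic formulation and the averaging argument follow \cite{LPT,TT}. Combining them with De Giorgi's iteration is an idea of Silvestre \cite{Sil}, who used it for first-order equations; see also \cite{SS}. The reduction to solutions at constant distance is the invariance principle for contraction semigroups \cite{DS}, used for shock profiles in \cite{OR}. The barriers that propagate supports are in the spirit of Bony \cite{Bony}.

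\subsection{Comments and extensions}\leavevmode

\noindent\textsc{Convection dominating in all directions.} If $r=N\ge2$ and \eqref{eq:open} holds, we do not prove convergence to a single profile. We prove the exact decay rate and, along subsequences, convergence to fundamental solutions of constant sign (Proposition~\ref{prop:limits}). What is missing is uniqueness of the nonnegative fundamental solution of a multidimensional inviscid conservation law. This would not conflict with Serre's negative result for the multidimensional Burgers equation \cite{Serre}, where the mass-preserving scaling has a nonpositive spreading exponent.

\noindent\textsc{Local diffusion.} The proof of Proposition~\ref{prop:order} uses jumps, and we make no claim for $\alpha=2$.

\noindent\textsc{Zero mass.} For $M=0$ the limit is $U_0=0$. We do not identify the next term of the expansion.

\subsection{Notation}
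The norm of $L^p$ is $\|\cdot\|_p$, and $f\eqsim g$ means that $f/g$ lies between two positive constants. We write $\lambda^\beta x=(\lambda^{\beta_1}x_1,\dots,\lambda^{\beta_N}x_N)$, and $\cq_s=(-s,s)^{N+1}$ for space-time cubes.

\section{On the family of rescaled equations}\label{sec:family}

\subsection{Scalings}
We call \eqref{E} \emph{normalized} if $\max\{c_j,d_j\}=1$ for every $j$. Both \eqref{P} and \eqref{eq:limit} are normalized. Let $u$ solve a normalized equation. Given $T,A>0$, put
\begin{equation}\label{eq:scaling}
\ell_j=\max\{c_jTA^{q_j-1},\,d_jT^{1/\alpha}\},\qquad \tilde u(t,x)=A^{-1}u\big(t_1+Tt,\;x^1+(\ell_1x_1,\dots,\ell_Nx_N)\big),
\end{equation}
where the first entry of the maximum is $0$ for $j>r$. By the homogeneity of $\nu$, the function $\tilde u$ solves the equation with parameters
\[
\tilde c_j=c_jTA^{q_j-1}/\ell_j,\qquad \tilde d_j=d_jT^{1/\alpha}/\ell_j,
\]
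which is again normalized. Since the fluxes are odd, $-u$ solves the same equation as $u$.

\subsection{Cut-off functions}
For $\phi\in C_{\rm c}^\infty(\rr^N)$ let
\[
\|\phi\|_*=\sup_{d\in[0,1]^N}\|\ml_d\phi\|_\infty+\sum_{j=1}^r\|\partial_{x_j}\phi\|_{1/(1-q_j)_+},
\]
with $1/0=\infty$. H\"older's inequality gives, for $g\in L^1\cap L^\infty$,
\begin{equation}\label{eq:holder}
\begin{gathered}
\int\Big(|g||\ml_d\phi|+\sum_{j=1}^rc_j|g|^{q_j}|\partial_{x_j}\phi|\Big)\le\|\phi\|_*\,\mathcal N(g),\\
\mathcal N(g):=\|g\|_1+\sum_{j=1}^rc_j\|g\|_1^{\min\{q_j,1\}}\|g\|_\infty^{(q_j-1)_+}.
\end{gathered}
\end{equation}
By \eqref{Aq} there are $\vartheta_1,\dots,\vartheta_N>0$ with sum $1$ such that $\vartheta_j>(1-q_j)_+$ for $j\le r$. Fix $\zeta\in C_{\rm c}^\infty(\rr^N)$ with $0\le\zeta\le1$ and $\zeta=1$ near the origin, and set
\[
\zeta_R(x)=\zeta(R^{-\vartheta_1}x_1,\dots,R^{-\vartheta_N}x_N).
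\]
The norm of $\partial_{x_j}\zeta_R$ appearing in $\|\zeta_R\|_*$ equals $CR^{(1-q_j)_+-\vartheta_j}$. Also $\|\ml_d\phi\|_\infty\le C\|\phi\|_\infty^{1-\alpha/2}\|\nabla^2\phi\|_\infty^{\alpha/2}$. Therefore
\begin{equation}\label{eq:zeta}
\|\zeta_R\|_*\to0\quad\text{as }R\to\infty.
\end{equation}
For $r=1$, radial cut-offs would require $q_1>1-\frac1N$. These ones work for all $q_1>0$.

\subsection{Basic properties}
Taking $|k|$ large in the entropy inequality shows that \eqref{E} holds in distributions. Adding the equation to the entropy inequality gives
\begin{equation}\label{eq:onesided}
\partial_t(u-k)_++\nabla\cdot\big(\one_{u>k}(G(u)-G(k))\big)+\ml_d^{\le\rho}(u-k)_++\one_{u>k}\ml_d^{>\rho}u\le0.
\end{equation}
This is immediate when $|\{u=k\}|=0$, and follows for the other $k$ by approximation from above. The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:basic}
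Assume \eqref{Anu} and \eqref{Aq}. Let $u,v$ be entropy solutions of the same normalized equation.
\begin{enumerate}[{\rm(a)}]
\item {\rm(Kato inequality)} $\partial_t(u-v)_++\nabla\cdot\big(\one_{u>v}(G(u)-G(v))\big)+\ml_d(u-v)_+\le0$.
\item {\rm(Mass and contraction)} $\int u(t)$ is constant, while $\|u(t)-v(t)\|_1$, $\|u(t)\|_1$ and $\|u(t)\|_\infty$ are nonincreasing.
\item {\rm(Tail control)} For $s<t$ and $\phi\in C_{\rm c}^\infty(\rr^N)$ with $0\le\phi\le1$,
\[
\int|u(t)|(1-\phi)\le\int|u(s)|(1-\phi)+\|\phi\|_*\int_s^t\mathcal N(u(\tau))\,{\rm d}\tau.
\]
\item {\rm(Stability)} Let $u_i$ be uniformly bounded entropy solutions with parameters $(c^i,d^i)\to(c,d)$. If $u_i$ converges in $L^1(\rr^N)$, locally uniformly in time, the limit is an entropy solution of \eqref{E}.
\item {\rm(Well-posedness)} Problem \eqref{P} has a unique entropy solution for each $u_0\in L^1(\rr^N)$.
\end{enumerate}
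\end{proposition}

\section{Local and global estimates for the normalized equations}\label{sec:estimates}

No constant in this section depends on the normalized pair $(c,d)$. We put
\[
b=1+N\max\{1,1/\alpha\},\qquad\delta=\frac1{6r}.
\]

\subsection{Local estimates}
Fix $K>0$ and a compact interval $I\subset\rr\setminus\{0\}$. Constants may depend on both. The two lemmas below use only boundedness and the entropy inequality. In particular they do not use \eqref{Aq}.

\begin{lemma}[Averaging]\label{lem:avg}
Let $s,\rho>0$ with $s+2\rho\le2$. Suppose that $|u|\le K$ and that $u$ satisfies the entropy inequality of a normalized equation for $|t|<s+2\rho$. Let $\phi\in C_{\rm c}^\infty(\cq_{s+\rho})$ satisfy $0\le\phi\le1$, $\phi=1$ in $\cq_s$, and $|\nabla_{t,x}^i\phi|\le C\rho^{-i}$ for $i=1,2$. Given $k\in I$ and a smooth $\psi$ supported in $I\cap(k,\infty)$, put
\[
g=\phi\int_{-\infty}^u\psi(\xi)\,{\rm d}\xi,\qquad a=|\{u>k\}\cap\cq_{s+2\rho}|.
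\]
Then for every $\kappa\ge1$ we can write $g=g_0+g_1+g_2$, where, with norms taken in $\rr^{N+1}$,
\[
\begin{gathered}
\|g_0\|_\infty\le C\kappa^b\|g\|_1,\qquad\|\nabla_{t,x}g_0\|_\infty\le C\kappa^{2b}\|g\|_1,\\
\|g_1\|_1+\|g_2\|_2^2\le C(1+\|\psi\|_{C^1})^2\rho^{-2}\kappa^{-\delta}a.
\end{gathered}
\]
\end{lemma}

\begin{proof}
(i) \emph{The localized kinetic equation.} Let $\xi\in I$, $\xi>k$, and $h_\xi=\one_{u>\xi}$. By \eqref{eq:onesided} there is a measure $\mathfrak m_\xi\ge0$ such that
\[
\partial_t(u-\xi)_++\nabla\cdot\big(h_\xi(G(u)-G(\xi))\big)+\ml_d^{\le\rho}(u-\xi)_+=-\mathfrak n_\xi,\qquad\mathfrak n_\xi:=\mathfrak m_\xi+h_\xi\ml_d^{>\rho}u.
\]
The function $\ml_d^{\le\rho}\phi$ is supported in $\cq_{s+2\rho}$, and $|\nabla_{t,x}\phi|+|\ml_d^{\le\rho}\phi|+|\ml_d^{>\rho}u|\le C\rho^{-2}$. Testing with $\phi$ gives $\int\phi\,{\rm d}\mathfrak m_\xi\le C\rho^{-2}a$. Hence $\phi\mathfrak n_\xi$ has total variation at most $C\rho^{-2}a$.

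Differentiating the equation in $\xi$ and multiplying by $\phi$, we obtain
\begin{equation}\label{eq:kinetic}
(\partial_t+G'(\xi)\cdot\nabla+\ml_d)(\phi h_\xi)=\partial_\xi(\phi\mathfrak n_\xi)+e_\xi,
\end{equation}
where
\[
e_\xi=h_\xi(\partial_t+G'(\xi)\cdot\nabla)\phi+\ml_d^{>\rho}(\phi h_\xi)+\big[\ml_d^{\le\rho}(\phi h_\xi)-\phi\ml_d^{\le\rho}h_\xi\big].
\]
The first two terms of $e_\xi$ have $L^1$ norm at most $C\rho^{-2}a$. Write $\delta_y\varphi=\varphi(t,x+Dy)-\varphi(t,x)$. The bracket acts on a test function $\varphi$ as
\[
\iint h_\xi\Big(-\varphi\,\ml_d^{\le\rho}\phi+\int_{|y|\le\rho}\delta_y\phi\,\delta_y\varphi\,{\rm d}\nu(y)\Big),
\]
and the integrand vanishes outside $\cq_{s+2\rho}$. Since $\int_{|y|\le1}|y|^{1+\alpha/2}\,{\rm d}\nu<\infty$, it follows that
\begin{equation}\label{eq:e}
|\langle e_\xi,\varphi\rangle|\le C\rho^{-2}a\Big(\|\varphi\|_\infty+\sup_{y\ne0}|y|^{-\alpha/2}\|\delta_y\varphi\|_\infty\Big).
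\end{equation}

\smallskip\noindent(ii) \emph{Frequency decomposition.} Fix $\chi\in C_{\rm c}^\infty(\rr^{N+1})$ equal to $1$ on $[-1,1]^{N+1}$. Let $l_j=\max\{c_j\kappa^{-1},d_j\kappa^{-1/\alpha}\}$. Let $S_\kappa$ be the space-time Fourier multiplier with symbol $\chi(\tau/\kappa,l_1\eta_1,\dots,l_N\eta_N)$, and let $\mathcal K$ be its kernel.

By normalization, $\kappa^{-\max\{1,1/\alpha\}}\le l_j\le\kappa^{-\min\{1,1/\alpha\}}$. Hence $S_\kappa$ tends to the identity as $\kappa\to\infty$, and $g_0:=S_\kappa g$ satisfies the two required bounds. Moreover,
\[
\|\mathcal K\|_1\le C,\qquad\|c_j\partial_{x_j}\mathcal K\|_1\le C\kappa,\qquad\|\delta_y\mathcal K\|_1\le C\min\{1,\kappa^{1/\alpha}|y|\}\le C\kappa^{1/2}|y|^{\alpha/2}.
\]
The kernel of $\Delta_\kappa:=S_{2\kappa}-S_\kappa$ obeys the same three bounds. Thus, by \eqref{eq:e} and duality,
\begin{equation}\label{eq:blocks}
\begin{gathered}
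\|\Delta_\kappa(\phi\mathfrak n_\xi)\|_1\le C\rho^{-2}a,\qquad\|G''(\xi)\cdot\nabla\Delta_\kappa(\phi\mathfrak n_\xi)\|_1\le C\kappa\rho^{-2}a,\\
\|\Delta_\kappa e_\xi\|_1\le C\kappa^{1/2}\rho^{-2}a.
\end{gathered}
\end{equation}
On the support of the symbol of $\Delta_\kappa$, either $|\tau|\ge\kappa$ or $l_j|\eta_j|\ge1$ for some $j$. Consequently, on that support,
\begin{equation}\label{eq:alternative}
m(D\eta)\ge\kappa/C\qquad\text{or}\qquad|(\tau,c_1\eta_1,\dots,c_r\eta_r)|\ge\kappa.
\end{equation}

\smallskip\noindent(iii) \emph{Nondegeneracy.} The functions $1,f_1',\dots,f_r'$ are multiples of distinct powers of $|\xi|$, so their Wronskian does not vanish on $I$. Hence any combination $P$ of them with a unit coefficient vector satisfies $\sum_{i=0}^r|P^{(i)}|\ge1/C$ on $I$. Split $I$ into a bounded number of intervals, on each of which one of these derivatives stays away from zero. The elementary sublevel estimate on each piece gives
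\begin{equation}\label{eq:sublevel}
|\{\xi\in I:|P(\xi)|\le\eps\}|\le C\eps^{1/r}.
\end{equation}
Put $\Lambda=\kappa^{2/3}$ and $\omega_\xi=\Lambda+{\rm i}(\tau+G'(\xi)\cdot\eta)+m(D\eta)$. We claim that \eqref{eq:alternative} implies
\begin{equation}\label{eq:multiplier}
\int_I\Lambda^2|\omega_\xi|^{-2}\,{\rm d}\xi\le C\kappa^{-\delta}.
\end{equation}
In the first case of \eqref{eq:alternative} the integrand is at most $C\kappa^{-2/3}$. In the second case, the set where $|\tau+G'(\xi)\cdot\eta|\le\kappa^{5/6}$ has measure at most $C\kappa^{-\delta}$, by \eqref{eq:sublevel}. The integrand is at most $1$ on this set and at most $\kappa^{-1/3}$ outside it.

\smallskip\noindent(iv) \emph{Conclusion.} Let $\mathcal R_\xi$ be the multiplier with symbol $1/\omega_\xi=\int_0^\infty e^{-z\omega_\xi}\,{\rm d}z$. Since $e^{-zm(D\eta)}$ is the Fourier transform of a probability measure, $\mathcal R_\xi$ is convolution with a positive measure of mass $1/\Lambda$.

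Add $\Lambda\phi h_\xi$ to both sides of \eqref{eq:kinetic}, take the Fourier transform, multiply by $\psi(\xi)/\omega_\xi$, and integrate by parts in $\xi$. Since $g=\int\psi\,\phi h_\xi\,{\rm d}\xi$, we get
\begin{align*}
\Delta_\kappa g&=\int\psi\,\Lambda\mathcal R_\xi\Delta_\kappa(\phi h_\xi)\,{\rm d}\xi\\
&\quad+\int\Big(\big(\psi\mathcal R_\xi^2\,G''(\xi)\cdot\nabla-\psi'\mathcal R_\xi\big)\Delta_\kappa(\phi\mathfrak n_\xi)+\psi\mathcal R_\xi\Delta_\kappa e_\xi\Big)\,{\rm d}\xi.
\end{align*}
By Plancherel's identity, the Cauchy--Schwarz inequality in $\xi$ and \eqref{eq:multiplier}, the first integral has $L^2$ norm at most $C\|\psi\|_\infty\kappa^{-\delta/2}a^{1/2}$. By \eqref{eq:blocks}, the second has $L^1$ norm at most
\[
C\|\psi\|_{C^1}\rho^{-2}a\,\big(\kappa\Lambda^{-2}+\Lambda^{-1}+\kappa^{1/2}\Lambda^{-1}\big)\le C\|\psi\|_{C^1}\rho^{-2}\kappa^{-1/6}a.
\]
We finish by summing these bounds in $g=S_\kappa g+\sum_{i\ge0}\Delta_{2^i\kappa}g$.
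\end{proof}

\begin{lemma}[Local bound]\label{lem:DG}
Let $I=[k,k']$ with $k<k'$, and let $\varrho\in(0,1]$. There is $\eps_0=\eps_0(K,I,\varrho)>0$ with the following property. If $|u|\le K$ satisfies the entropy inequality of a normalized equation for $|t|<2\varrho$, then
\[
|\{u>k\}\cap\cq_{2\varrho}|\le\eps_0\quad\Longrightarrow\quad u\le k'\ \text{ a.e.\ in }\cq_\varrho.
\]
\end{lemma}

\begin{proof}
Put $k_i=k'-2^{-i}(k'-k)$, $s_i=\varrho(1+2^{-i})$ and $a_i=|\{u>k_i\}\cap\cq_{s_i}|\le\eps_0$. We may assume that $a_i>0$ for all $i$. Apply Lemma~\ref{lem:avg} with level $k_i$, $s=s_{i+1}$ and $\rho=2^{-i-2}\varrho$, so that $a=a_i$. Choose $\psi\ge0$ supported in $(k_i,k_{i+1})$, with integral $1$ and $\|\psi\|_{C^1}\le C4^i$.

Then $\|g\|_1\le a_i$, and $g=1$ on $\{u>k_{i+1}\}\cap\cq_{s_{i+1}}$. Take $\kappa=(3Ca_i)^{-1/b}$, which is at least $1$ if $\eps_0$ is small. With this choice $\|g_0\|_\infty\le\frac13$, so Chebyshev's inequality gives
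\[
a_{i+1}\le3\|g_1\|_1+9\|g_2\|_2^2\le C\varrho^{-2}64^i\,a_i^{1+\delta/b}.
\]
Hence $a_i\to0$ if $\eps_0$ is small enough.
\end{proof}

\subsection{Smoothing effect}
With $\ell_j$ as in \eqref{eq:scaling}, let $\mathcal V(T,A)=A\prod_j\ell_j$. Suppose that $\|u(t)\|_1\le M_1$ for a.e.\ $t$. Then $\tilde u$ in \eqref{eq:scaling} satisfies $|\{|\tilde u|>1\}\cap\cq_2|\le4M_1/\mathcal V(T,A)$. Apply Lemma~\ref{lem:DG} to $\pm\tilde u$ with $K=4$, $I=[1,2]$ and $\varrho=1$, for every centre $(t_1,x^1)$ with $t_1>t_0+2T$. With $C_0=4/\eps_0$ we obtain
\begin{equation}\label{eq:halving}
|u|\le4A\text{ for }t>t_0,\quad\mathcal V(T,A)\ge C_0M_1\qquad\Longrightarrow\qquad|u|\le2A\text{ for }t>t_0+2T.
\end{equation}

\begin{proposition}\label{prop:smoothing}
Assume \eqref{Anu} and \eqref{Aq}. Let $u$ be an entropy solution in $Q$ of a normalized equation, with $\sup_t\|u(t)\|_1\le M_1$. Then $\|u(t)\|_\infty\le C(M_1,\tau)$ for all $t\ge\tau>0$.
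\end{proposition}

\begin{proof}
We have $\mathcal V(1,1)=1$ and, for $\lambda\ge1$,
\[
\mathcal V(T,\lambda A)\ge\lambda^{1-\sigma}\mathcal V(T,A),\qquad\mathcal V(T/\lambda,A)\ge\lambda^{-b}\mathcal V(T,A).
\]
Let $T_i=2^{-i(1-\sigma)/b}T_0$, with $T_0\le1$ so small that $2\sum_{i\geq0}T_i<\tau/2$. Choose $A=A(M_1,\tau)\ge1$ with $T_0^bA^{1-\sigma}\ge C_0M_1$. Then $\mathcal V(T_i,2^iA)\ge C_0M_1$ for all $i\ge0$.

By Proposition~\ref{prop:basic}(b), there is an $i$ such that $|u|\le4\cdot2^iA$ for $t>\tau/2$. Applying \eqref{eq:halving} with the indices $i,i-1,\dots,0$ in turn gives $|u|\le2A$ for $t\ge\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $r'$ be the number of exponents less than $1$, and put $e=r'+(N-r')/\alpha$. For the equation in \eqref{P} we have $\mathcal V(T,A)\ge T^eA^{1-\sigma}$. By \eqref{eq:halving}, the bound on $|u|$ drops from $4A$ to $2A$ within a time $2(C_0M_1A^{\sigma-1})^{1/e}$. Along $A=2^{-i}\|u\|_{L^\infty(Q)}$, these times are constant if $\sigma=1$ and summable if $\sigma>1$.
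\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Assume \eqref{Anu} and \eqref{Aq}. Let $u_i$ be entropy solutions in $Q$ of normalized equations with parameters $(c^i,d^i)\to(c,d)$, and suppose that $\sup_{i,t}\|u_i(t)\|_1<\infty$. Suppose also that, for every compact interval $\mathcal T\subset(0,\infty)$,
\[
\lim_{R\to\infty}\limsup_{i\to\infty}\sup_{t\in\mathcal T}\int_{|x|>R}|u_i(t)|=0.
\]
Then a subsequence converges in $C(\mathcal T;L^1(\rr^N))$, for every such $\mathcal T$, to an entropy solution of \eqref{E}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:smoothing}, $|u_i|\le K$ for $t\ge\tau>0$. Take $\psi\in C_{\rm c}^\infty(\rr\setminus\{0\})$ with $0\le\psi\le1$ and $\psi=1$ for $\eps\le|\xi|\le K$. Then $|u_i-\int_0^{u_i}\psi|\le\eps$ for $t\geq\tau$. Apply Lemma~\ref{lem:avg} to the parts of $\psi$ on the two half-lines. On any small cube, $\int_0^{u_i}\psi$ is then the sum of a function bounded in $C^1$ and a remainder that is uniformly small in $L^1$. Thus $\{u_i\}$ is relatively compact in $L^1_{\rm loc}(Q)$.

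By the tail assumption, along a subsequence $u_i(s)$ converges in $L^1(\rr^N)$ for a.e.\ $s$. Fix such an $s<\min\mathcal T$. Contraction gives, for $t\in\mathcal T$,
\[
\|u_i(t,\cdot+h)-u_i(t)\|_1\le\|u_i(s,\cdot+h)-u_i(s)\|_1,
\]
and the right-hand side tends to $0$ as $h\to0$, uniformly in $i$. Hence all the $u_i(t)$, $t\in\mathcal T$, lie in one compact subset of $L^1(\rr^N)$. The equation makes $t\mapsto u_i(t)$ equicontinuous in the sense of distributions, and therefore in $L^1$. We conclude by the Arzel\`a--Ascoli theorem and Proposition~\ref{prop:basic}(d).
\end{proof}

\section{Rescaled solutions and limit equations}\label{sec:rescaled}

From now on \eqref{Anu} and \eqref{Aq} are in force. We consider
\[
u_\lambda(t,x)=\lambda^\gamma u(\lambda t,\lambda^\beta x)
\]
in two situations:
\begin{enumerate}[(I)]
\item $u$ is the entropy solution of \eqref{P}, and $\lambda\ge1$;
\item $u$ is a fundamental solution, and $\lambda>0$.
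\end{enumerate}
In both cases this is the scaling \eqref{eq:scaling} with $T=\lambda$ and $A=\lambda^{-\gamma}$. It preserves the mass and the $L^1$ norm. In case (I), $u_\lambda$ solves the normalized equation with
\[
c_j^\lambda=\lambda^{1-(q_j-1)\gamma-\beta_j}\quad(j\le r),\qquad d_j^\lambda=\lambda^{1/\alpha-\beta_j},
\]
and $(c^\lambda,d^\lambda)\to(c^*,d^*)$ as $\lambda\to\infty$. In case (II), $u_\lambda$ is again a fundamental solution, and we set $c^\lambda=c^*$.

\subsection{Uniform estimates}

\begin{proposition}\label{prop:uniform}
Let $t\ge1/\lambda$ in case {\rm(I)} and $t>0$ in case {\rm(II)}. The following holds with $C$ independent of $\lambda$ and $t$.
\begin{enumerate}[{\rm(a)}]
\item {\rm(Time decay)} $\|u_\lambda(t)\|_\infty\le Ct^{-\gamma}$.
\item {\rm(Tail control)} If $\phi\in C_{\rm c}^\infty(\rr^N)$, $0\le\phi\le1$, and $\phi=1$ near the origin, then
\[
\int|u_\lambda(t)|(1-\phi)\le E_\lambda(\phi)+C\|\phi\|_*\Big(t+\sum_{j=1}^rt^{\beta_j}\Big).
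\]
In case {\rm(I)}, $E_\lambda(\phi)\to0$ as $\lambda\to\infty$. In case {\rm(II)}, $E_\lambda(\phi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $t^\gamma\|u_\lambda(t)\|_\infty=\|u_{\lambda t}(1)\|_\infty$, which is bounded by Proposition~\ref{prop:smoothing}.

(b) If $q_j>1$, part (a) gives
\[
c_j^\lambda\|u_\lambda(t)\|_\infty^{q_j-1}\le Cc_j^\lambda t^{-(q_j-1)\gamma}=Cc_j^{\lambda t}\,t^{\beta_j-1}\le Ct^{\beta_j-1}.
\]
Hence $\mathcal N(u_\lambda(t))\le C(1+\sum_jt^{\beta_j-1})$, and we apply Proposition~\ref{prop:basic}(c). In case (I) we take $s=1/\lambda$, which gives
\[
E_\lambda(\phi)=\int|u(1,x)|\big(1-\phi(\lambda^{-\beta}x)\big)\,{\rm d}x\to0.
\]
In case (II) we let $s\to0^+$.
\end{proof}

\begin{proposition}\label{prop:limits}
Let $\lambda_i\to\infty$ in case {\rm(I)}, and let $\lambda_i>0$ be arbitrary in case {\rm(II)}. A subsequence of $u_{\lambda_i}$ converges in $L^1(\rr^N)$, locally uniformly in $t>0$, to a fundamental solution with the same mass as $u$.
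\end{proposition}

\begin{proof}
Proposition~\ref{prop:uniform}(b) with $\phi=\zeta_R$, together with \eqref{eq:zeta}, gives the tail assumption of Proposition~\ref{prop:compact}. The limit is an entropy solution of \eqref{eq:limit}, with the same mass and the same $L^1$ bound. It satisfies Proposition~\ref{prop:uniform}(b) with $E_\lambda=0$. Taking $\phi$ supported in $\{|x|<R\}$ and letting $t\to0^+$ gives the initial condition.
\end{proof}

\subsection{Convergence}
We now deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:fund}. The proof of the latter, in Section~\ref{sec:uniq}, does not use this subsection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conservation of mass is Proposition~\ref{prop:basic}(b). Note that $\lambda^{\gamma(1-1/p)}\|u(\lambda)\|_p=\|u_\lambda(1)\|_p$.

\smallskip\noindent(i) \emph{Decay.} By Proposition~\ref{prop:limits} and Theorem~\ref{thm:fund}(a), $\|u_\lambda(1)\|_1\to|M|$ as $\lambda\to\infty$. Together with Proposition~\ref{prop:uniform}(a), this bounds $\|u_\lambda(1)\|_p$ from above. If $M\ne0$, tail control gives an $R$ such that $\int_{|x|<R}|u_\lambda(1)|\ge|M|/2$ for large $\lambda$. H\"older's inequality then gives the lower bound.

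\smallskip\noindent(ii) \emph{Convergence for $p<\infty$.} Suppose that there is only one fundamental solution $U$ with mass $M$. This is so under the hypothesis of (b). By Theorem~\ref{thm:fund}(a) it is also so if $M=0$, with $U=0$. Then $U_\lambda=U$, and the whole family $u_\lambda$ converges to $U$. By interpolation,
\[
\lambda^{\gamma(1-1/p)}\|u(\lambda)-U(\lambda)\|_p=\|u_\lambda(1)-U(1)\|_p\to0\qquad\text{for }p<\infty.
\]

\smallskip\noindent(iii) \emph{Uniform convergence.} Suppose in addition that $U$ is continuous, and fix $\eps>0$. Since $u_\lambda$ is continuous in time with values in $L^1$, an a.e.\ bound in an open cube holds a.e.\ on each time section.

Apply Lemma~\ref{lem:DG} to $\pm u_\lambda$ with $I=[\eps,2\eps]$ and $\varrho=\frac14$. By tail control there is an $R$ such that $|u_\lambda(1)|\le2\eps$ a.e.\ in $\{|x|>R\}$ for all large $\lambda$. The same bound holds for $U(1)$.

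Now let $|x^0|\le R$. Choose $U(1,x^0)<k<k'<U(1,x^0)+\eps$ with $0\notin[k,k']$. Choose $\varrho\le\frac14$ such that $U(1,x^0)-\eps<U<k$ on the closure of $(1,x^0)+\cq_{2\varrho}$. Since $u_\lambda\to U$ in measure, the measure of $\{u_\lambda>k\}$ in this cube tends to $0$. By Lemma~\ref{lem:DG}, for large $\lambda$,
\[
u_\lambda\le k'\le U+2\eps\quad\text{a.e.\ in }(1,x^0)+\cq_\varrho.
\]
The lower bound follows by considering $-u_\lambda$. A finite covering of $\{|x|\le R\}$ shows that $\|u_\lambda(1)-U(1)\|_\infty\to0$. This also completes the case $M=0$ of (a).

Finally, if $c^*=0$, then $\ml'=\ml$ and $U_M$ is the smooth function with Fourier transform $Me^{-tm(\eta)}$.
\end{proof}

Corollary~\ref{cor:one} follows by solving \eqref{eq:exponents} for $r=1$.

\section{Uniqueness for the limit problems}\label{sec:uniq}

\subsection{Behaviour at infinity}

\begin{lemma}\label{lem:infinity}
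Let $U$ be a fundamental solution.
\begin{enumerate}[{\rm(a)}]
\item For every $h\in\rr^N$, $\|U(t,\cdot+h)-U(t)\|_1\to0$ as $t\to\infty$.
\item For every $j$ and $R$, $\int_{|x_j|\le R}|U(t)|\to0$ as $t\to\infty$.
\item For all $t_0,\eps>0$ there is an $R$ such that $|U|\le\eps$ a.e.\ in $\{t\ge t_0,\ t+|x|\ge R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantities in (a) and (b) equal $\|U_\lambda(1,\cdot+\lambda^{-\beta}h)-U_\lambda(1)\|_1$ and $\int_{|x_j|\le R\lambda^{-\beta_j}}|U_\lambda(1)|$, with $\lambda=t$. They tend to $0$ because every $\beta_j$ is positive and $\{U_\lambda(1)\}$ is relatively compact in $L^1$, by Proposition~\ref{prop:limits}.

For large $t$, (c) follows from Proposition~\ref{prop:uniform}(a). On a bounded time interval $U$ is integrable, so its integral over a cube of fixed size tends to $0$ as the cube moves to infinity. Then (c) follows from Lemma~\ref{lem:DG} with $I=[\eps/2,\eps]$.
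\end{proof}

\subsection{An ordering principle}

\begin{proposition}\label{prop:order}
Suppose that $n<N$. Let $U,V$ be fundamental solutions such that $\|U(t)-V(t)\|_1$ does not depend on $t$. Then $U\le V$ a.e.\ in $Q$, or $U\ge V$ a.e.\ in $Q$.
\end{proposition}

\begin{proof}
Let $O^\pm\subset Q$ be the set of points that have a neighbourhood in which $\pm(U-V)>0$ a.e. These two sets are open and disjoint. Steps (i)--(vi) concern $w=(U-V)_+$ and $O=O^+$. By symmetry they also apply to $(V-U)_+$ and $O^-$. Closures are taken within $\{t>0\}$ whenever $t$ is among the variables.

\smallskip\noindent(i) \emph{Equality in Kato's inequality.} Since $\int(U-V)$ is constant in time, so is $\int w$. The left-hand side of Proposition~\ref{prop:basic}(a) is a nonpositive measure. Test it with $\zeta_R(x)$ times a function of $t$, and let $R\to\infty$. By \eqref{eq:holder} and \eqref{eq:zeta}, this measure vanishes.

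We now relabel the variables. Assign the exponent $1$ to $t$ and the exponent $q_j$ to $x_j$. Let $X=(X_0,\dots,X_n)$ be the variables $t,x_1,\dots,x_n$, listed so that their exponents increase: $p_0<\dots<p_n$. Note that $p_0\le1$. Let $Z=(x_{n+1},\dots,x_N)$, which is not void since $n<N$. Then
\begin{equation}\label{eq:w}
\sum_{l=0}^n\partial_{X_l}J_l+\partial_{Z_1}J_*+\ml'w=0,\qquad J_l=\one_{U>V}\int_V^Up_l|\xi|^{p_l-1}\,{\rm d}\xi.
\end{equation}
Here $J_*=\one_{U>V}(f_{n+1}(U)-f_{n+1}(V))$ if $c^*_{n+1}=1$, and $J_*=0$ otherwise. Each $J_l$ is nonnegative, and it is positive exactly where $w$ is.

Comparing the integrands, we find that where $|U|,|V|\le\eps\le1$,
\begin{equation}\label{eq:ratio}
J_l\le C\eps^{p_l-p_i}J_i\quad(l>i),\qquad w\le CJ_0,\qquad J_*\le CJ_0\quad(\text{if }n\ge1).
\end{equation}
The last bound uses $q_{n+1}>q_1\ge p_0$.

\smallskip\noindent(ii) \emph{The support of $w$ is $\overline O$.} Let $W\subset Q$ be an open set in which $w$ is not a.e.\ zero. We must show that $W$ meets $O$.

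There are numbers $k_1<k_2<k_3<k_4$, all of the same sign, and a compact set $H\subset W$ of positive measure on which $V\le k_1$ and $U\ge k_4$. Tile space-time by translates of the box that \eqref{eq:scaling}, with $A=1$, maps onto $\cq_2$. The diameter of the tiles tends to $0$ with $T$. Hence, for small $T$, there is a tile inside $W$ in which the proportion of $H$ is as close to $1$ as we wish.

Rescale this tile. Apply Lemma~\ref{lem:DG} to $V$ with $I=[k_1,k_2]$, and to $-U$ with $I=[-k_4,-k_3]$. We obtain $V\le k_2<k_3\le U$ a.e.\ in a smaller box, which therefore lies in $O$.

\smallskip\noindent(iii) \emph{$\overline O$ is invariant under translations in $Z$.} Let $w=0$ a.e.\ in an open set $W$, and let $0\le\varphi\in C_{\rm c}^\infty(W)$. The fluxes in \eqref{eq:w} vanish in $W$, so
\[
0=-\iint w\,\ml'\varphi=\int\Big(\iint w(t,x)\varphi(t,x+D^*y)\,{\rm d}x\,{\rm d}t\Big){\rm d}\nu(y),\qquad D^*=\operatorname{diag}(d^*).
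\]
The inner integral is nonnegative and continuous in $y$, so it vanishes on $\operatorname{supp}\nu$. Thus the complement of $\overline O$ is invariant under translation by $D^*y$ for each $y\in\operatorname{supp}\nu$. By \eqref{Anu}, $\operatorname{supp}\nu$ is a symmetric cone that spans $\rr^N$. Finite sums of these translations give every translation in $Z$.

\smallskip\noindent(iv) \emph{A barrier.} For $0\le i\le n$, let $O_i$ be the projection of $O$ onto the variables $(X_i,\dots,X_n)$. We claim that
\begin{equation}\label{eq:claim}
\overline{O_i}\text{ is invariant under increasing }X_i.
\end{equation}
If $n=0$, then $X_0=t$, and the claim follows from (ii) because $\int w(t)$ is constant. Assume then that $n\ge1$.

Write $\hat X=(X_{i+1},\dots,X_n)$, which is void if $i=n$. Let $(a_1,\hat X^0)\notin\overline{O_i}$ and $a_0<a_1$, with $a_0>0$ if $X_i=t$. We must show that
\begin{equation}\label{eq:goal}
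(a,\hat X^0)\notin\overline{O_i}\quad\text{for all }a\in(a_0,a_1).
\end{equation}
By (ii) there is $\rho\in(0,a_1-a_0)$ such that $w=0$ a.e.\ wherever $|X_i-a_1|<\rho$ and $|\hat X-\hat X^0|<2\rho$, whatever the values of the other variables. If $t$ is a component of $\hat X$, we also take $2\rho$ smaller than the corresponding component of $\hat X^0$.

Let $\chi_1\ge0$ be smooth, equal to $1$ on $(-\infty,a_1]$ and to $0$ on $[a_1+\rho/2,\infty)$. Put
\[
s=\frac{X_i-a_0}{a_1-a_0}-\frac{|\hat X-\hat X^0|^2}{\rho^2},\qquad\Sigma=\{s>0,\ \chi_1(X_i)>0\}.
\]
In $\Sigma$ we have $s<2$ and $|\hat X-\hat X^0|<2\rho$. Hence $w$ and all the fluxes vanish a.e.\ on the part of $\Sigma$ where $\chi_1'(X_i)\ne0$. Terms containing $\chi_1'$ will therefore drop out below. By \eqref{eq:ratio}, there is $\eps\in(0,1)$ such that
\begin{equation}\label{eq:barrier}
\sum_{l=0}^nJ_l\,\partial_{X_l}s\ge\frac{J_i}{2(a_1-a_0)}\qquad\text{a.e.\ in }\Sigma\cap\{|U|,|V|\le\eps\}.
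\end{equation}

\smallskip\noindent(v) \emph{Proof of \eqref{eq:goal} for $i=0$.} Take a smooth function $\chi_2$ of $Z$ with $0\le\chi_2\le2$, $\chi_2(0)=0$, and $\chi_2=2$ outside the unit ball. Given $L>1$ and $Z^0$, put
\[
\tilde s=s-\chi_2\big((Z-Z^0)/L\big),\qquad\Psi=\chi_1(X_0)\,\tilde s_+^3.
\]
Then $\Psi\in C^2_{\rm c}(Q)$, and $\Psi>0$ only in $\Sigma\cap\{|Z-Z^0|<L\}$. Since $z\mapsto z_+^3$ is convex and $\ml'$ acts only on $Z$,
\[
\ml'\Psi\le3\chi_1\tilde s_+^2\,\ml'\tilde s\le CL^{-\alpha}\chi_1\tilde s_+^2,\qquad|\partial_{Z_1}\Psi|\le CL^{-1}\chi_1\tilde s_+^2,
\]
with $C$ independent of $L$ and $Z^0$.

On $\Sigma$ the time $t$ is bounded away from $0$. So, for each $L$, Lemma~\ref{lem:infinity}(c) lets us choose $Z^0$ so large that $|U|,|V|\le\eps$ a.e.\ where $\Psi>0$. Testing \eqref{eq:w} with $\Psi$, and using \eqref{eq:ratio} and \eqref{eq:barrier}, we get
\begin{align*}
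0&=\iint\Big(\sum_lJ_l\,\partial_{X_l}\Psi+J_*\,\partial_{Z_1}\Psi-w\,\ml'\Psi\Big)\\
&\ge\Big(\frac3{2(a_1-a_0)}-CL^{-1}-CL^{-\alpha}\Big)\iint\chi_1\tilde s_+^2J_0.
\end{align*}
For large $L$ the constant is positive, so $w=0$ a.e.\ where $\Psi>0$. This open set contains $(a,\hat X^0,Z^0)$. By (iii), \eqref{eq:goal} follows.

\smallskip\noindent(vi) \emph{Proof of \eqref{eq:goal} for $i\ge1$.} Fix $t_0>0$. By Lemma~\ref{lem:infinity}(c), there is an $R_0$ such that $|U|,|V|\le\eps$ a.e.\ in $\{t\ge t_0,\ X_0\ge R_0\}$. Let $\chi_3$ be smooth and nondecreasing, equal to $0$ on $(-\infty,R_0]$ and to $1$ on $[R_0+1,\infty)$. Put
\[
\Psi=\chi_3(X_0)\,\chi_1(X_i)\,s_+^3.
\]
This function is bounded together with its derivatives up to order two, and it does not depend on $Z$. By \eqref{eq:barrier} and $\chi_3'\ge0$, we have $\sum_lJ_l\partial_{X_l}\Psi\ge0$ a.e.\ for $t\ge t_0$.

Test \eqref{eq:w} with $\Psi\zeta_R$ between two times $t_0\le t_1<t_2$. Since $\ml'(\Psi\zeta_R)=\Psi\ml'\zeta_R$, we obtain
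\[
\Big[\int w\Psi\zeta_R\,{\rm d}x\Big]_{t_1}^{t_2}\ge-C\|\zeta_R\|_*\int_{t_1}^{t_2}\big(\mathcal N(U)+\mathcal N(V)\big)\,{\rm d}t.
\]
Letting $R\to\infty$, we see that $t\mapsto\int w\Psi\,{\rm d}x$ is nondecreasing on $[t_0,\infty)$.

On the other hand, $X_i$ is bounded on the support of $\Psi$. If $X_i=t$, the integral vanishes for large $t$. Otherwise it tends to $0$, by Lemma~\ref{lem:infinity}(b). Being nonnegative and nondecreasing, it is identically zero. Hence the open set
\[
\{t>t_0,\ X_0>R_0+1,\ s>0,\ X_i<a_1\}
\]
does not meet $\overline O$.

By (iii) and (v), $\overline O$ is invariant under increasing $X_0$. Increasing $X_0$ changes neither $s$ nor $X_i$, and does not decrease $t$. So the condition $X_0>R_0+1$ can be dropped. Since $t_0$ is arbitrary, $\{s>0,\ X_i<a_1\}$ does not meet $\overline O$. This proves \eqref{eq:goal}, and completes the proof of \eqref{eq:claim}.

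\smallskip\noindent(vii) \emph{Elimination of the variables.} We use an elementary fact. Let $B^+,B^-$ be disjoint open subsets of $Y\times\rr$ or of $Y\times(0,\infty)$, and suppose that their closures are invariant under increasing the last coordinate. Then their projections onto $Y$ are disjoint.

Indeed, otherwise there are a nonempty open set $Y'\subset Y$ and numbers $z^\pm$ with $Y'\times\{z^\pm\}\subset B^\pm$. Then $B^+$ and $B^-$ are both dense in $Y'\times(\max\{z^+,z^-\},\infty)$. This is impossible for disjoint open sets.

Start from $O^+$ and $O^-$. By (iii), this fact lets us project out the components of $Z$ one at a time, so $O_0^+\cap O_0^-=\emptyset$. By \eqref{eq:claim}, we can then project out $X_0,X_1,\dots,X_n$, in this order. At the end we have two disjoint subsets of a single point. Hence $O^+$ or $O^-$ is empty, and the result follows from (ii).
\end{proof}

\subsection{Sign and uniqueness}

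\begin{proof}[Proof of Theorem~\ref{thm:fund}]
(a) Existence follows from case (I) of Proposition~\ref{prop:limits}.

Let $U$ be any fundamental solution with mass $M$, and put $L=\lim_{t\to0^+}\|U(t)\|_1=\sup_t\|U(t)\|_1$. By Proposition~\ref{prop:limits}, $U_\lambda$ converges along a sequence $\lambda\to0$ to a fundamental solution $V$ with mass $M$. It satisfies $\|V(t)\|_1=L$ for all $t$.

For $h\in\rr^N$, the function $-V(t,\cdot+h)$ is an entropy solution. Hence $\|V(t)+V(t,\cdot+h)\|_1$ is nonincreasing. By Lemma~\ref{lem:infinity}(a) it tends to $2L$ as $t\to\infty$. Therefore
\[
\|V(1)+V(1,\cdot+h)\|_1\ge2L=\|V(1)\|_1+\|V(1,\cdot+h)\|_1.
\]
This forces $V_+(1,x)V_-(1,x+h)=0$ for a.e.\ $x$. Integrating in $x$ and $h$ gives $\|V_+(1)\|_1\|V_-(1)\|_1=0$, so $L=|M|$. Since $|M|\le\|U(t)\|_1\le L$, part (a) follows.

\smallskip\noindent(b) Suppose first that $n<N$, and let $U,V$ be fundamental solutions with mass $M$. Put
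\[
L=\lim_{t\to0^+}\|U(t)-V(t)\|_1=\sup_{t>0}\|U(t)-V(t)\|_1.
\]
Along a sequence $\lambda\to0$, the functions $U_\lambda$ and $V_\lambda$ converge to fundamental solutions $\bar U$ and $\bar V$ with mass $M$. They satisfy $\|\bar U(t)-\bar V(t)\|_1=L$ for all $t$. By Proposition~\ref{prop:order} they are ordered. Since they have the same mass, they coincide. Hence $L=0$ and $U=V$.

If $n=N=1$, the limit equation is $\partial_tU+\partial_xf_1(U)=0$. By (a) and oddness it is enough to consider $U\ge0$. It is known that there is at most one nonnegative entropy solution in $L^\infty((0,\infty);L^1(\rr))$ that is bounded for $t\ge\tau>0$ and converges narrowly to $M\delta_0$ as $t\to0^+$. See \cite{LP} for $q_1>1$ and \cite{Lau} for $0<q_1<1$, and also \cite[Theorem 1.5(c)]{EIQ}.

In both cases, uniqueness implies $(U_M)_\lambda=U_M$ for all $\lambda>0$, which is the self-similar form.
\end{proof}

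\appendix

\section{Basic results for entropy solutions}\label{app}

The arguments are those of \cite{Ali,CJ,EJ,AB} and \cite[Appendix B]{EIQ}. We go through them because our fluxes need not be Lipschitz and $\ml_d$ may be degenerate.

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(a) We double the variables. Let $0\le\varphi\in C_{\rm c}^\infty$, and let $\omega_\eps$ be a standard mollifier. Use the test function $\varphi(t,x)\omega_\eps(t-t',x-x')$ in the entropy inequality for $u(t,x)$ with $k=v(t',x')$, and in the one for $v(t',x')$ with $k=u(t,x)$. Integrate and add.

In the first-order terms the derivatives of $\omega_\eps$ cancel. For fixed $\eps$, the terms with $\ml_d^{\le\rho}$ are $O(\rho^{2-\alpha})$. For the long jumps, omitting the times,
\begin{multline*}
\sgn(u(x)-v(x'))\big(\ml_d^{>\rho}u(x)-\ml_d^{>\rho}v(x')\big)\\
\ge\int_{|y|>\rho}\big(|u(x)-v(x')|-|u(x+Dy)-v(x'+Dy)|\big)\,{\rm d}\nu(y).
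\end{multline*}
Shifting $x$ and $x'$ together leaves $\omega_\eps$ unchanged, so this operator can be moved onto $\varphi$.

Let $\rho\to0$ and then $\eps\to0$. The second limit needs only the continuity of $(u,v)\mapsto\sgn(u-v)(G(u)-G(v))$. We obtain Kato's inequality for $|u-v|$. Adding the equation for $u-v$ gives (a).

\smallskip\noindent(b) Test the equation, and the inequality in (a), with $\zeta_R$. By \eqref{eq:holder} and \eqref{eq:zeta}, letting $R\to\infty$ gives conservation of mass and contraction. Taking $v=0$ gives the $L^1$ bound.

For the $L^\infty$ bound, \eqref{eq:onesided} and the inequality $\one_{u>k}\ml_d^{>\rho}u\ge\ml_d^{>\rho}(u-k)_+$ show that (a) holds with $v$ replaced by a constant $k\ge0$. The corresponding flux is bounded by $|G(u)|$ componentwise. The same test then shows that $\int(u-k)_+$ is nonincreasing. We apply this to $\pm u$ with $k=\|u(s)\|_\infty$.

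\smallskip\noindent(c) Test Kato's inequality for $|u|$ with $\zeta_R-\phi$, which is nonnegative for large $R$. Use \eqref{eq:holder} and let $R\to\infty$.

\smallskip\noindent(d) Let $u$ be the limit. Continuity of translations in $L^1$ gives $\ml_{d^i}^{>\rho}u_i\to\ml_d^{>\rho}u$ in $L^1$. If $|\{u=k\}|=0$, then $\sgn(u_i-k)\to\sgn(u-k)$ a.e.\ along a subsequence, and we can pass to the limit in the entropy inequality. For the countably many remaining $k$, we average the limits of the inequality from above and from below. The same proof works when the fluxes converge locally uniformly.

\smallskip\noindent(e) Uniqueness follows from (b). For existence, suppose first that $u_0\in L^1\cap L^\infty$. For each $q_j<1$, replace $f_j$ by $(u^2+\eps)^{(q_j-1)/2}u$. This function is smooth, odd, increasing, and bounded in absolute value by $|u|^{q_j}$.

For a locally Lipschitz flux and an arbitrary L\'evy measure, there is an entropy solution $u^\eps\in C([0,\infty);L^1)\cap L^\infty(Q)$ with datum $u_0$; see \cite{CJ,EJ}. Parts (a)--(c) apply to $u^\eps$, uniformly in $\eps$. They give a uniform bound, a uniform $L^1$ modulus of continuity in $x$, and uniform tail control on bounded time intervals. As in the proof of Proposition~\ref{prop:compact}, a subsequence converges in $C([0,T];L^1)$ for every $T$. By (d), the limit solves \eqref{P}.

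For a general $u_0\in L^1$, the solutions with truncated data form a Cauchy sequence in $C([0,\infty);L^1)$, by contraction. They are uniformly bounded for $t\ge\tau>0$ by Proposition~\ref{prop:smoothing}, whose proof does not use (e). By (d), their limit is an entropy solution of \eqref{P}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} N. Alibaud, \emph{Entropy formulation for fractal conservation laws}, J. Evol. Equ. 7 (2007).

\bibitem{AB} B. Andreianov and M. Brassart, \emph{Uniqueness of entropy solutions to fractional conservation laws with ``fully infinite'' speed of propagation}, J. Differential Equations 268 (2020).

\bibitem{BK} Ph. B\'enilan and S. N. Kruzhkov, \emph{Conservation laws with continuous flux functions}, NoDEA Nonlinear Differential Equations Appl. 3 (1996).

\bibitem{BKW} P. Biler, G. Karch and W. A. Woyczy\'nski, \emph{Critical nonlinearity exponent and self-similar asymptotics for L\'evy conservation laws}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001).

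\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).

\bibitem{Carpio} A. Carpio, \emph{Large time behaviour in convection-diffusion equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 551--574.

\bibitem{CJ} S. Cifani and E. R. Jakobsen, \emph{Entropy solution theory for fractional degenerate convection-diffusion equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).

\bibitem{DS} C. M. Dafermos and M. Slemrod, \emph{Asymptotic behavior of nonlinear contraction semigroups}, J. Funct. Anal. 13 (1973).

\bibitem{DIQ} N. De Nitti, L. I. Ignat and F. Quir\'os, \emph{Convection--diffusion equations with non-integrable initial data}, arXiv:2611.22679.

\bibitem{EIQ} J. Endal, L. I. Ignat and F. Quir\'os, \emph{Large-time behaviour for anisotropic stable nonlocal diffusion problems with convection}, arXiv:2207.01874.

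\bibitem{EIQ2} J. Endal, L. I. Ignat and F. Quir\'os, \emph{Heat equations with fast convection: source-type solutions and large-time behaviour}, arXiv:2303.01908.

\bibitem{EJ} J. Endal and E. R. Jakobsen, \emph{$L^1$ contraction for bounded (nonintegrable) solutions of degenerate parabolic equations}, SIAM J. Math. Anal. 46 (2014).

\bibitem{EFL} M. Escobedo, E. Feireisl and Ph. Lauren\c cot, \emph{Large time behaviour for degenerate parabolic equations with dominating convective term}, Comm. Partial Differential Equations 25 (2000).

\bibitem{EVZ1} M. Escobedo, J. L. V\'azquez and E. Zuazua, \emph{Asymptotic behaviour and source-type solutions for a diffusion-convection equation}, Arch. Rational Mech. Anal. 124 (1993).

\bibitem{EVZ2} M. Escobedo, J. L. V\'azquez and E. Zuazua, \emph{A diffusion-convection equation in several space dimensions}, Indiana Univ. Math. J. 42 (1993).

\bibitem{EZ} M. Escobedo and E. Zuazua, \emph{Large time behavior for convection-diffusion equations in $\rr^N$}, J. Funct. Anal. 100 (1991).

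\bibitem{EZ2} M. Escobedo and E. Zuazua, \emph{Long-time behavior for a convection-diffusion equation in higher dimensions}, SIAM J. Math. Anal. 28 (1997), 570--594.

\bibitem{IS} L. I. Ignat and D. Stan, \emph{Asymptotic behaviour of solutions to fractional diffusion-convection equations}, J. Lond. Math. Soc. 97 (2018).

\bibitem{KV} S. Kamin and J. L. V\'azquez, \emph{Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation}, Rev. Mat. Iberoamericana 4 (1988).

\bibitem{KP} S. N. Kruzhkov and E. Yu. Panov, \emph{Conservative quasilinear first-order laws with an infinite domain of dependence on the initial data}, Soviet Math. Dokl. 42 (1991).

\bibitem{Lau} Ph. Lauren\c cot, \emph{Long-time behaviour for diffusion equations with fast convection}, Ann. Mat. Pura Appl. 175 (1998).

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. 7 (1994).

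\bibitem{LP} T.-P. Liu and M. Pierre, \emph{Source-solutions and asymptotic behavior in conservation laws}, J. Differential Equations 51 (1984).

\bibitem{OR} S. Osher and J. Ralston, \emph{$L^1$ stability of travelling waves with applications to convective porous media flow}, Comm. Pure Appl. Math. 35 (1982).

\bibitem{Serre} D. Serre, \emph{Source-solutions for the multi-dimensional Burgers equation}, arXiv:2002.07428.

\bibitem{SS} D. Serre and L. Silvestre, \emph{Multi-dimensional Burgers equation with unbounded initial data: well-posedness and dispersive estimates}, Arch. Ration. Mech. Anal. 234 (2019).

\bibitem{Sil} L. Silvestre, \emph{Oscillation properties of scalar conservation laws}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{TT} E. Tadmor and T. Tao, \emph{Velocity averaging, kinetic formulations, and regularizing effects in quasi-linear PDEs}, Comm. Pure Appl. Math. 60 (2007).

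\end{thebibliography}

\end{document}
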